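# Linearly Convergent Frank-Wolfe with Any Improving Atom: The Optimal Price of Approximate Subproblems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pedregosa, Négiar, Askari and Jaggi proved that Away-steps and Pairwise Frank-Wolfe with backtracking contract the error by $1-\delta^2\rho$ per good step, where $\delta$ is the relative quality of the linear subproblems and $\rho$ is an inverse condition number. We give an away-steps method whose rate per oracle call has $\delta^2$ replaced, up to a constant, by $\theta=\max\{\delta,\sigma^2/D^2\}$. Here $\sigma$ and $D$ are the smallest and largest distances between atoms. The value $\delta=0$ is allowed, so on every polytope an oracle returning any improving vertex suffices for linear convergence. We prove that the factor $\theta$ is optimal. We also prove that $\delta^2$ is optimal for methods that call the oracle only at points of the initial sublevel set, so the original algorithms had to be changed.

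## 1 Introduction

Frank-Wolfe (FW) methods address the problem

$$\min_{x\in\operatorname{conv}(\mathcal A)} f(x),\tag{OPT}$$

where $f$ is $L$-smooth and the compact set of *atoms* $\mathcal A\subset\mathbb R^p$ is accessed through linear minimization. This linear subproblem is often solved only approximately. A standard requirement is that the returned atom achieve a fraction $\delta$ of the best possible improvement.

For $\mu$-strongly convex $f$, the main theorem of Pedregosa et al. (2020, Theorem 4) states that every good step of their methods AdaAFW and AdaPFW satisfies

$$h_{t+1}\le(1-\delta^2\rho_t)\,h_t,\qquad \rho_t=\frac{\mu}{4L_t}\Big(\frac{\operatorname{PWidth}(\mathcal A)}{\operatorname{diam}(\mathcal A)}\Big)^2 .$$

Here $h_t$ is the suboptimality, $L_t$ is a local Lipschitz estimate and $\operatorname{PWidth}$ is the pyramidal width. Inexactness thus multiplies the bounds on both oracle calls and gradient evaluations by $\delta^{-2}$.

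Our **main contribution** is to determine the true price of inexactness.

- We give a method whose number of oracle calls grows only by $1/\theta=\min\{1/\delta,\,D^2/\sigma^2\}$ and whose gradient bound does not depend on $\delta$ (Theorem 3). The factor $1/\delta$ can be attained without knowing any problem parameter (Theorem 4).
- We prove matching lower bounds, and show that AdaAFW and AdaPFW do lose $\delta^{-2}$ (Theorems 5 and 6).

| Work | Atoms | Oracle | Overhead in oracle calls |
|---|---|---|---|
| Pedregosa et al. (2020) | any | $\delta>0$ | $\delta^{-2}$ |
| Braun et al. (2019) | 0/1 vectors | any improving point | $\ell_1$-diameter |
| *This work* | any | $\delta\ge0$ | $\min\{1/\delta,D^2/\sigma^2\}$, optimal |

The method is described in §2 and the results are stated in §3. All proofs are in the appendices.

### 1.1 Related work

Oracles with multiplicative error were analyzed by Lacoste-Julien et al. (2013) and Locatello et al. (2017), also with a loss of $\delta^{-2}$. We know of no better dependence for general atoms. The linear rates of Lacoste-Julien and Jaggi (2015) and Peña and Rodríguez (2019), and the recent adaptive methods of Giang-Tran et al. (2026), assume exact subproblems.

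The closest work is that of Braun et al. (2019). From it we take the idea of seeking an atom that beats a threshold and halving the threshold when the search fails. For 0/1 polytopes they implement this search with an augmentation oracle, in the spirit of geometric scaling (Schulz and Weismantel, 2002). Our search works for arbitrary atoms. It recovers their overhead up to a constant, because 0/1 atoms have $\sigma\ge1$ and squared diameter equal to their $\ell_1$-diameter. It combines two classical devices: repeated relative improvement (Ahuja et al., 1993) and increasing a convex function by successive linearization (Luss and Teboulle, 2013).

Lower bounds for exact oracles are due to Jaggi (2013), Lan (2013) and Grimmer and Liu (2026), among others. Ours use the resisting-oracle method of Nemirovski and Yudin (1983). The $\delta^{-2}$ bound is analogous to the lower bound for boosting of Freund (1995).

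**Notation.** Norms are Euclidean and $|\mathcal A|\ge 2$. We fix $D\ge\operatorname{diam}(\mathcal A)$ and let $\sigma$ be the infimum of the distances between distinct atoms. We write $h(x)$ for the suboptimality of $x$ and $h_t=h(x_t)$. For $y\in\operatorname{conv}(\mathcal B)$, let
$$\operatorname{gap}_{\mathcal B}(c,y)=\max_{b\in\mathcal B}\langle c,y-b\rangle .$$
Each iterate is stored as $x_t=\sum_{v\in\mathcal S_t}\alpha_v v$, with positive weights on an *active set* $\mathcal S_t$. Its *FW gap* is $g^{\rm FW}(x_t)=\operatorname{gap}_{\mathcal A}(\nabla f(x_t),x_t)$ and its *away gap* is $\operatorname{gap}_{\mathcal S_t}(-\nabla f(x_t),x_t)$.

## 2 Methods

An **oracle of quality** $\delta\in[0,1]$ for $\mathcal B$ receives a cost $c$ and an *anchor* $y\in\operatorname{conv}(\mathcal B)$. It returns some $s\in\mathcal B$, possibly chosen adversarially, such that

$$\langle c,y-s\rangle\ge\delta\operatorname{gap}_{\mathcal B}(c,y),\qquad\text{and}\quad\langle c,y-s\rangle>0\ \text{ if }\operatorname{gap}_{\mathcal B}(c,y)>0.\tag{1}$$

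For $\delta>0$ this is the condition of Pedregosa et al., required for every input rather than only for the current gradient and iterate. For $\delta=0$ it asks only for an improving atom. As in their work, both subproblems ($\mathcal B=\mathcal A$ and $\mathcal B=\mathcal S_t$) may be inexact. We assume throughout that

$$\theta:=\max\{\delta,\ \sigma^2/D^2\}>0 .$$

> **Algorithm 1: FW with chained oracle calls.**
> Input: $x_0\in\mathcal A$, $L_{-1}>0$, $\delta$, $D$, and a positive $\Phi_0\ge g^{\rm FW}(x_0)$.
> Set $t=0$, $\mathcal S_0=\{x_0\}$, $\Phi=\Phi_0$, and repeat the following *round*.
> 1. Let $s=\texttt{chain}(\mathcal A,\nabla f(x_t),x_t,\Phi)$ and $v=\texttt{chain}(\mathcal S_t,-\nabla f(x_t),x_t,\Phi)$.
> 2. If $\langle\nabla f(x_t),x_t-s\rangle<\Phi$ and $\langle\nabla f(x_t),v-x_t\rangle<\Phi$, halve $\Phi$. This is a *null round*.
> 3. Otherwise take a *step*: choose $d_t$ and $\gamma_t$ as below, set $x_{t+1}=x_t+\gamma_td_t$, update the weights and increment $t$.

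Unless $\nabla f(x_0)=0$, one can take $\Phi_0=D\|\nabla f(x_0)\|$. The value of $\sigma$ is not needed.

### 2.1 Update direction

The routine `chain` anchors each call at the previous answer. It also tilts the cost in favor of atoms far from $x$, which prevents the oracle from wasting many calls on negligible improvements.

> **Algorithm 2: $\texttt{chain}(\mathcal B,c,x,\Phi)$.**
> Set $a_0=x$. For $k=0,1,\dots$:
> 1. Let $c_k=c-\frac{\Phi}{D^2}(a_k-x)$, and let $a_{k+1}$ be the oracle's answer for $(c_k,a_k)$.
> 2. If $\langle c,x-a_{k+1}\rangle\ge\Phi$, return $a_{k+1}$.
> 3. If $\langle c_k,a_k-a_{k+1}\rangle\le\delta\Phi$, return $a_1$.

Write $g_t=\langle-\nabla f(x_t),d_t\rangle$. We consider two variants.

- **ChainAFW** takes either $d_t=s-x_t$ with $\gamma_t^{\max}=1$, or $d_t=x_t-v$ with $\gamma_t^{\max}=\alpha_v/(1-\alpha_v)$, whichever has the larger $g_t$.
- **ChainPFW** takes $d_t=s-v$ with $\gamma_t^{\max}=\alpha_v$.

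### 2.2 Backtracking line-search

We use the rule of Pedregosa et al. unchanged. Starting from a positive value at most $L_{t-1}$, it multiplies the estimate $L_t$ by $\tau>1$ until

$$\gamma_t=\min\Big\{\frac{g_t}{L_t\|d_t\|^2},\gamma_t^{\max}\Big\}\quad\text{satisfies}\quad f(x_t+\gamma_td_t)\le f(x_t)-\gamma_tg_t+\frac{\gamma_t^2L_t}{2}\|d_t\|^2.\tag{2}$$

The test succeeds once $L_t\ge L$. Hence $L_t\le L_{\max}:=\max\{\tau L,L_{-1}\}$.

## 3 Analysis

**Notation.** A step is *bad* if $\gamma_t=\gamma_t^{\max}<1$, and *good* otherwise. Let $N_t$ be the number of good steps among the first $t$. Let $\overline L\le L_{\max}$ be an upper bound on the running averages of $L_k$ over good steps.

For $\mu$-strongly convex $f$, call $W\in(0,D]$ an **admissible width** if, for every finite $\mathcal S\subseteq\mathcal A$ and every $x\in\operatorname{conv}(\mathcal S)$,

$$\max_{v\in\mathcal S,\ s\in\mathcal A}\langle\nabla f(x),v-s\rangle\ \ge\ W\sqrt{2\mu\,h(x)}.\tag{3}$$

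The left side is the sum of the FW gap and the away gap. The pyramidal width is admissible, and so is the radius of any feasible ball around the minimizer (Lemma 1).

### 3.1 Overhead of chaining

**Theorem 1.** *Let $\mathcal B\subseteq\mathcal A$ be compact, $x\in\operatorname{conv}(\mathcal B)$ and $\Phi>0$. Then $\texttt{chain}(\mathcal B,c,x,\Phi)$ makes at most $5/\theta$ oracle calls and returns $a\in\mathcal B$ with $\langle c,x-a\rangle\ge0$. If $\langle c,x-a\rangle<\Phi$, then $\operatorname{gap}_{\mathcal B}(c,x)\le3\Phi$.*

### 3.2 Non-convex and convex objectives

**Theorem 2.** *Let $0<\varepsilon\le\Phi_0$. ChainAFW finds an iterate with $g^{\rm FW}\le\varepsilon$ within*
$$O\Big(\frac1\theta\Big[\frac{h_0L_{\max}D^2}{\varepsilon^2}+\frac{h_0}{\varepsilon}+\log\frac{2\Phi_0}{\varepsilon}\Big]\Big)$$
*oracle calls. If $f$ is convex, it reaches $h_t\le\varepsilon$ within $O\big(\theta^{-1}[L_{\max}D^2/\varepsilon+\log(2\Phi_0/\varepsilon)]\big)$ calls.*

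The corresponding leading terms in Pedregosa et al. carry $\delta^{-2}$ in place of $\theta^{-1}$.

### 3.3 Strongly convex objectives

**Theorem 3 (Linear convergence).** *Let $f$ be $\mu$-strongly convex and let $W$ be admissible. Every good step of ChainAFW or ChainPFW satisfies*

$$h_{t+1}\le\Big(1-\frac{\rho_t}{36}\Big)h_t,\qquad\rho_t=\frac{\mu}{4L_t}\Big(\frac WD\Big)^2 .$$

*Let $\overline\rho=\mu W^2/(4\overline LD^2)$ and $0<\varepsilon\le h_0$. ChainAFW reaches $h_t\le\varepsilon$ after at most $1+72\,\overline\rho^{\,-1}\ln(h_0/\varepsilon)$ steps, each using one gradient, and after at most*

$$\frac{10}{\theta}\Big(\frac{72}{\overline\rho}\,\ln\frac{h_0}{\varepsilon}+\log_2\frac{12\Phi_0}{\varepsilon}\Big)\quad\text{oracle calls.}$$

**Corollary 1.** *Let $\mathcal A$ be the vertex set of any polytope and let $f$ be $\mu$-strongly convex. With an oracle that returns an arbitrary improving vertex, ChainAFW reaches $h_t\le\varepsilon\le h_0$ within*
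$$O\Big(\frac{L_{\max}}{\mu}\Big(\frac{D}{\operatorname{PWidth}(\mathcal A)}\Big)^4\log\frac{2\Phi_0}{\varepsilon}\Big)\quad\text{calls.}$$

Algorithm 1 takes $\delta$, $D$ and $\Phi_0$ as inputs. Algorithm 3, given in Appendix A, needs none of them. It solves the away subproblem by scanning the stored active set.

**Theorem 4 (No parameters).** *Let $\delta>0$, let $f$ be $\mu$-strongly convex and let $W$ be admissible. Put $\rho=\mu W^2/(4L_{\max}D^2)$. For $0<\varepsilon\le h_0$, Algorithm 3 produces an iterate with $h\le\varepsilon$ within*
$$O\Big(\frac1{\delta\rho}\log\frac{2g^{\rm FW}(x_0)}{\varepsilon}\Big)\quad\text{oracle calls.}$$

Alternating its calls with those of ChainAFW run with input $\delta=0$ gives the factor $1/\theta$ without knowledge of $\delta$ or $\sigma$.

### 3.4 Lower bounds

A method is **hull-based** if its anchors and its output lie in the convex hull of $x_0$ and the answers received so far. It may use arbitrary costs, full knowledge of $f$ and unlimited computation. Only calls to the oracle for $\mathcal A$ are counted.

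A deterministic method that sees $\mathcal A$ only through the oracle, and is feasible on every instance, is automatically hull-based. Indeed, its observations are consistent with $\mathcal A$ containing only the atoms seen so far.

**Theorem 5.** *Let $\delta\in(0,1]$, $0<\rho\le2^{-10}$, $T\ge1$, and $f(x)=\frac12\|x\|^2$ on $\mathbb R^{4T+2}$. There is a point $x_0$ with the following property. For every deterministic hull-based method, there are a polytope with vertex set $\mathcal A\ni x_0$ and an oracle of quality $\delta$ such that $\operatorname{diam}(\mathcal A)\le D:=2$, the width $W=4\sqrt\rho$ is admissible, $g^{\rm FW}(x_0)\le3h_0$, and the output $\hat x$ after $T$ calls satisfies:*

*(a) $h(\hat x)\ge e^{-768\,\delta\rho T}h_0$, while $\sigma^2/D^2\ge\delta/256$.*

*(b) If every anchor $y$ has $f(y)\le f(x_0)$, then $h(\hat x)\ge e^{-768\,\delta^2\rho T}h_0$, while $\sigma^2/D^2\ge1/256$.*

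Here $\mu=L=1$, so $\rho=\mu W^2/(4LD^2)$ as before. This width comes from a ball around the minimizer. The next result shows that $1/\delta$ is also necessary when $\rho$ is defined by the pyramidal width itself.

**Theorem 6.** *Let $n\ge2$ and $0<\delta\le1/4$. There are a finite set $\mathcal A\subset\mathbb R^n$, a starting atom, a quadratic $f$ with $\mu=L=1$, and an oracle of quality $\delta$ such that*
$$\rho:=\frac14\Big(\frac{\operatorname{PWidth}(\mathcal A)}{\operatorname{diam}(\mathcal A)}\Big)^2\ge\frac1{72n}$$
*and every hull-based method needs more than $n/(24\delta)\ge1/(1728\,\delta\rho)$ calls to reach $h<h_0/36$. This holds even for randomized methods that know $\mathcal A$.*

### 3.5 Discussion

*Optimality of $\theta$.* Suppose we are promised quality $\delta_0\ge0$ and $\sigma^2/D^2\ge\varsigma$, where $\varsigma\le1/256$ and $\max\{\delta_0,\varsigma\}>0$. Theorem 5(a) with $\delta=\max\{\delta_0,256\varsigma\}$ respects both promises. For every $\varepsilon\le h_0/2$ it forces
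$$\Omega\Big(\frac{1}{\max\{\delta_0,\varsigma\}\,\rho}\log\frac{h_0}{\varepsilon}\Big)$$
calls. This matches Theorem 3 with $\Phi_0=3h_0$ and $\overline L=O(L)$.

Taking $\rho=2^{-10}/(1+\delta T)$ in the same construction, where $h_0=128\rho$, gives $h(\hat x)\ge1/(20(1+\delta T))$. So the leading term of the convex bound in Theorem 2 is optimal too.

*Necessity of a new algorithm.* AdaFW, AdaAFW, AdaPFW and fully corrective FW anchor the oracle at their iterates, so Theorem 5(b) applies to them. On those instances they need $\Omega(\delta^{-2}\rho^{-1}\log(h_0/\varepsilon))$ calls. ChainAFW needs $O(\rho^{-1}\log(h_0/\varepsilon))$ calls there, however small $\delta$ is.

*Matching Pursuit.* Pedregosa et al. also treat Matching Pursuit, whose oracle is always anchored at the origin. For that oracle $\delta^2$ cannot be improved (Appendix F.3).

*Scope.* Optimality is meant as a function of $\theta$, $\rho$ and $\varepsilon$, in unrestricted dimension. We make no separate claim about $L/\mu$. For ChainPFW we improve the dependence on $\delta$ per good step, but do not bound the number of bad steps.

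## 4 Conclusion and Future Work

Approximate subproblems cost a factor $\Theta(\min\{1/\delta,D^2/\sigma^2\})$ in oracle calls and only a constant factor in gradient evaluations.

One refinement remains open. Theorem 5 uses only vertices but a local width, while Theorem 6 uses the pyramidal width but includes non-extreme atoms. If all atoms are vertices *and* $\rho$ is defined by the pyramidal width, Theorem 3 bounds the loss by $D^2/\sigma^2$. We do not know whether any loss is necessary in that case.

# Supplementary material

## Appendix A. Pseudocode for the parameter-free variant

A *plain chain* at $x$ starts from $a_0=x$ and lets $a_{k+1}\in\mathcal A$ be the oracle's answer for $(\nabla f(x),a_k)$. Its *gain* after $k$ calls is $G_k=\langle\nabla f(x),x-a_k\rangle$.

> **Algorithm 3.** For $m=1,2,4,\dots$, perform the following *run*.
>
> Reset the iterate to $x_0$. Let $\Phi$ be the gain of a plain chain of length $m$ at $x_0$, and stop if $\Phi=0$. Then repeat the following *phase*.
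>
> 1. Until $m$ calls have been spent in this phase, do the following at the current iterate.
>    - If the away gap is at least $\Phi$, take the away step from an active atom attaining it.
>    - Otherwise grow a new plain chain until its gain reaches $\Phi$, and take the FW step toward its last atom. Discard the chain if the budget ends first.
> 2. Let $y$ be the iterate at which the longest chain of item 1 was grown. Run a new plain chain of length $m$ at $y$. If its gain is at least $2\Phi$, end the run. Otherwise halve $\Phi$.

Step-sizes are set by (2), and the output is the best iterate found.

## Appendix B. Basic definitions and properties

We use the following result of Peña and Rodríguez (2019, Theorems 1 and 2, with their definition of the facial distance). For finite $\mathcal A$,

$$\operatorname{PWidth}(\mathcal A)=\min_F\ \operatorname{dist}\big(F,\operatorname{conv}(\mathcal A\setminus F)\big),\tag{4}$$

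where $F$ ranges over the nonempty proper faces of $\operatorname{conv}(\mathcal A)$. Moreover, for every $c$, every $\mathcal S\subseteq\mathcal A$, and distinct points $x\in\operatorname{conv}(\mathcal S)$ and $z\in\operatorname{conv}(\mathcal A)$,

$$\max_{v\in\mathcal S,\,s\in\mathcal A}\langle c,v-s\rangle\ge\operatorname{PWidth}(\mathcal A)\,\frac{\langle c,x-z\rangle}{\|x-z\|}.\tag{5}$$

**Lemma 1.** *Let $f$ be $\mu$-strongly convex with minimizer $x^\star$. If $\mathcal A$ is finite, then $\operatorname{PWidth}(\mathcal A)$ is admissible. If $\operatorname{conv}(\mathcal A)$ contains the ball of radius $W$ around $x^\star$, then $W$ is admissible.*

*Proof.* We may assume $x\ne x^\star$. Strong convexity and the AM–GM inequality give
$$\langle\nabla f(x),x-x^\star\rangle\ge h(x)+\tfrac\mu2\|x-x^\star\|^2\ge\|x-x^\star\|\sqrt{2\mu h(x)} .$$
With (5), this proves the first claim. It also shows that $\|\nabla f(x)\|\ge\sqrt{2\mu h(x)}$. For the second claim, the feasible point $x^\star-W\nabla f(x)/\|\nabla f(x)\|$ gives $g^{\rm FW}(x)\ge W\|\nabla f(x)\|$, and the away gap is nonnegative. ∎

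## Appendix C. Preliminaries: key inequalities

**Proof of Theorem 1.** Put $\lambda=\Phi/D^2$ and
$$\Psi(a)=\langle c,x-a\rangle+\tfrac\lambda2\|a-x\|^2 .$$
Then $\Psi(a_0)=0$, and expanding the square gives

$$\Psi(a_{k+1})-\Psi(a_k)=\langle c_k,a_k-a_{k+1}\rangle+\tfrac\lambda2\|a_{k+1}-a_k\|^2.\tag{6}$$

Suppose the routine has not returned after $n\ge1$ calls. For each $k<n$, the first term on the right of (6) exceeds $\delta\Phi\ge0$, so $a_{k+1}\ne a_k$. For $k\ge1$ both points are atoms, so they are at distance at least $\sigma$. Also $\langle c,x-a_n\rangle<\Phi$. Therefore
$$\tfrac32\Phi>\Psi(a_n)\ge n\delta\Phi+(n-1)\frac{\Phi\sigma^2}{2D^2}\ge(n-1)\frac{\theta\Phi}2 .$$
Thus $n<1+3/\theta$, and the total number of calls is less than $2+3/\theta\le5/\theta$.

A return in item 2 has $\langle c,x-a\rangle\ge\Phi$. Now consider a return in item 3 at index $k$. Since $c_0=c$, condition (1) gives $\langle c,x-a_1\rangle\ge0$. It also gives $\operatorname{gap}_{\mathcal B}(c_k,a_k)\le\Phi$ when $\delta>0$, and $\operatorname{gap}_{\mathcal B}(c_k,a_k)=0$ when $\delta=0$. Hence, for every $b\in\mathcal B$,
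$$\langle c,x-b\rangle=\langle c,x-a_k\rangle+\langle c_k,a_k-b\rangle+\lambda\langle a_k-x,a_k-b\rangle\le\Phi+\Phi+\lambda D^2=3\Phi .\qquad∎$$

**Lemma 2.** *In Algorithms 1 and 3 no step increases $f$. A good step taken with threshold $\Phi$ satisfies*

$$h_t-h_{t+1}\ge\min\Big\{\frac\Phi2,\ \frac{\Phi^2}{2L_tD^2}\Big\}.\tag{7}$$

*If $f$ is $\mu$-strongly convex, then $L_t\ge\mu$. For ChainAFW, $t\le2N_t$.*

*Proof.* Every step has $g_t\ge\Phi$. For the pairwise direction this uses Theorem 1, by which both $\langle\nabla f(x_t),x_t-s\rangle$ and $\langle\nabla f(x_t),v-x_t\rangle$ are nonnegative.

Since $\gamma_tL_t\|d_t\|^2\le g_t$, inequality (2) gives $h_t-h_{t+1}\ge\gamma_tg_t/2$. A good step has either $\gamma_t\ge1$ or $\gamma_t=g_t/(L_t\|d_t\|^2)$, which proves (7). Comparing (2) with strong convexity gives $L_t\ge\mu$.

In ChainAFW every bad step removes an active atom. Atoms enter one at a time and only in FW steps, which are good. As $|\mathcal S_0|=1$, bad steps never outnumber good ones. ∎

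**Lemma 3.** *Let $f$ be convex, and let $\Phi$ be the threshold at step $t$ of Algorithm 1. Then $h_t\le6\Phi$. If $f$ is $\mu$-strongly convex and $W$ is admissible, then also $h_t\le72\Phi^2/(\mu W^2)$.*

*Proof.* Some iterate $x_k$ with $k\le t$ has both its FW gap and its away gap at most $6\Phi$. If no null round has occurred, take $k=0$. Otherwise apply Theorem 1 to the last null round, whose threshold was $2\Phi$. Convexity gives $h_k\le g^{\rm FW}(x_k)\le6\Phi$, and (3) gives $h_k\le(12\Phi)^2/(2\mu W^2)$. Finally, $h_t\le h_k$. ∎

## Appendix D. Proofs for non-convex and convex objectives

**Proof of Theorem 2.** Each round costs at most $10/\theta$ calls. A null round at an iterate with $g^{\rm FW}>\varepsilon$ has $3\Phi>\varepsilon$, by Theorem 1. So the number of such rounds is at most

$$1+\log_2(3\Phi_0/\varepsilon).\tag{8}$$

It remains to count steps, and by Lemma 2 it suffices to count good steps.

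Until an iterate with $g^{\rm FW}\le\varepsilon$ appears, every threshold exceeds $\varepsilon/6$. By (7), there are at most $h_0\max\{12/\varepsilon,\ 72L_{\max}D^2/\varepsilon^2\}$ good steps in that period. This proves the first claim.

Now let $f$ be convex, so that $h\le g^{\rm FW}$. By (7) and Lemma 3, each good step with $h_{t+1}>0$ satisfies
$$h_{t+1}\le\tfrac{11}{12}h_t\qquad\text{or}\qquad\frac1{h_{t+1}}\ge\frac1{h_t}+\frac1{72L_{\max}D^2}.$$
The sequence $h_t$ is non-increasing and $h_0\le\Phi_0$. So $h_t>\varepsilon$ forces $N_t\le12\ln(\Phi_0/\varepsilon)+72L_{\max}D^2/\varepsilon$. ∎

## Appendix E. Proofs for strongly convex objectives

**Proof of Theorem 3.** Inserting Lemma 3 into (7) gives, for a good step,
$$h_t-h_{t+1}\ge h_t\min\Big\{\frac1{12},\ \frac{\mu W^2}{144L_tD^2}\Big\}=\frac{\rho_t}{36}\,h_t .$$
The equality uses $L_t\ge\mu$ and $W\le D$.

By the inequality between the arithmetic and harmonic means, the sum of $\rho_k$ over the first $N_t$ good steps is at least $N_t\overline\rho$. For ChainAFW it follows that
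$$h_t\le h_0e^{-N_t\overline\rho/36}\le h_0e^{-t\overline\rho/72},$$
which bounds the number of steps. Adding the null rounds counted in (8) and multiplying by $10/\theta$ bounds the number of calls. ∎

**Proof of Corollary 1.** Let $a,a'$ be a closest pair of vertices. Taking $F=\{a\}$ in (4) gives $\operatorname{PWidth}(\mathcal A)\le\sigma$. Apply Theorem 3 with $\delta=0$ and $W=\operatorname{PWidth}(\mathcal A)$. ∎

**Proof of Theorem 4.** For a plain chain at $x$, condition (1) gives $g^{\rm FW}(x)-G_{k+1}\le(1-\delta)(g^{\rm FW}(x)-G_k)$. Since $(1-\delta)^k\le1/(1+k\delta)$,

$$G_k\le g^{\rm FW}(x)\le\Big(1+\frac1{k\delta}\Big)G_k .\tag{9}$$

In particular, the algorithm stops with $\Phi=0$ only if $x_0$ is optimal. Each phase is finite, because good away steps decrease $f$ by a fixed amount and bad ones remove an atom. Put $k=\lceil1/\delta\rceil$, and note that $\rho\le1/4$.

*A run with $m>10k/\rho$ never ends.* We show by induction that, at the start of each phase, some iterate already visited in this run has FW gap at most $4\Phi$ and away gap at most $2\Phi$. For the first phase, $x_0$ qualifies by (9).

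Assume the claim holds at the start of a phase. By convexity, (3) and monotonicity, the current error is at most $\min\{4\Phi,\ 18\Phi^2/(\mu W^2)\}$. By (7), the phase then has at most $\max\{8,9/\rho\}=9/\rho$ FW steps. So item 1 grows at most $1+9/\rho\le10/\rho$ chains.

The longest of these has more than $k$ calls, so its gain after $k$ calls was below $\Phi$. By (9), $g^{\rm FW}(y)<2\Phi$. The away gap at $y$ is below $\Phi$, because a chain was started there. Hence item 2 halves $\Phi$, and $y$ establishes the claim for the next phase.

*Total cost.* It follows that every run has $m\le M:=20k/\rho$. Consider any run and number its phases $j=0,1,\dots$. The threshold of phase $j$ is at most $2^{-j}g^{\rm FW}(x_0)$. If this phase does not end the run, then (9) and $1/\delta\le M$ give
$$h(y)\le g^{\rm FW}(y)\le\Big(1+\frac1{m\delta}\Big)2\Phi\le\frac{4M}{m}\,2^{-j}g^{\rm FW}(x_0).$$
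So before accuracy $\varepsilon$ is reached, the run starts at most
$$2+\log_2(4M/m)+\log_2\big(g^{\rm FW}(x_0)/\varepsilon\big)$$
phases. Each phase costs $2m$ calls and the initialization costs $m$. Over the powers of two $m\le M$, both $\sum m$ and $\sum m\log_2(4M/m)$ are $O(M)$. Since $M\le40/(\delta\rho)$, the theorem follows. ∎

## Appendix F. Proofs of the lower bounds

### F.1 Proof of Theorem 5

Let $r=8\sqrt\rho\le1/4$. Fix a unit vector $e$ and set $x_0=2re$. We call $x_0$ and the oracle's answers *revealed*.

**The oracle.** Consider call $t$, with anchor $y_t$. If the cost is zero, answer $x_0$. Otherwise normalize the cost to a unit vector $u_t$ and distinguish two cases.

1. If some revealed atom has $\langle u_t,a\rangle\le-r$, answer a revealed atom minimizing $\langle u_t,\cdot\rangle$.
2. Otherwise, choose a unit vector $z_t$ orthogonal to $e$, to all $u_k$ with $k\le t$, and to all earlier $z_k$. Answer
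$$s_t=\bar s_t+\beta_tz_t,\qquad\bar s_t=(1-\delta)y_t-\delta ru_t,\qquad\beta_t=\sqrt{1-\|\bar s_t\|^2}.$$

Each $s_t$ is a unit vector, and $z_t$ is orthogonal to all previously revealed atoms. As $\|y_t\|\le1$,

$$\beta_t^2\ge1-\|\bar s_t\|\ge\delta(1-r)\ge3\delta/4.\tag{10}$$

In case (b) we have $\|y_t\|\le2r\le1/2$, so $\|\bar s_t\|\le1/2$ and

$$\beta_t^2\ge3/4.\tag{11}$$

**The polytope.** After $T$ calls, choose a subspace $E$ of dimension $2T+1$ containing $e$ and all $u_t,z_t$. Choose a linear isometry $J:E\to E^\perp$.

Let $\mathcal N$ be a maximal set of unit vectors in $E$ with pairwise distances at least $1$. It is finite. By maximality, $\max_{b\in\mathcal N}\langle c,b\rangle\ge\|c\|/2$ for all $c\in E$. Define the *hidden* points
$$a_{b,q}=rb+J\big(\tfrac12q+\tfrac18b\big),\qquad b,q\in\mathcal N .$$
Let $\mathcal A$ be the vertex set of the convex hull of all revealed and hidden points.

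All these points lie in the unit ball. So the diameter is at most $2$, and each unit vector $s_t$ is a vertex.

Hidden points have $|\langle e,a_{b,q}\rangle|\le r$, and by induction $-r\le\langle e,s_t\rangle<2r$. Thus $x_0$ is the unique maximizer of $\langle e,\cdot\rangle$ and is a vertex. The same bounds give $g^{\rm FW}(x_0)\le6r^2$.

**The answers are valid.** Fix a call $t$ with nonzero cost. Let $\ell$ be the minimum of $-r$ and the values $\langle u_t,a\rangle$ over atoms revealed before that call. Hidden points have $\langle u_t,a_{b,q}\rangle\ge-r\ge\ell$. For $k\ge t$ we have $z_k\perp u_t$, so by induction
$$\langle u_t,s_k\rangle\ge(1-\delta)\ell-\delta r\ge\ell .$$
Hence $\langle u_t,\cdot\rangle\ge\ell$ on all of $\mathcal A$. In case 1 the answer is therefore exact. In case 2 we have $\ell=-r$, and
$$\langle u_t,y_t-s_t\rangle=\delta\big(\langle u_t,y_t\rangle+r\big)\ge\delta\operatorname{gap}_{\mathcal A}(u_t,y_t).$$

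**Width.** Write any vector as $c=c'+Jc''$ with $c',c''\in E$. For suitable $b,q\in\mathcal N$,
$$\langle c,a_{b,q}\rangle\ge\tfrac r2\|c'\|+\big(\tfrac14-\tfrac18\big)\|c''\|\ge\tfrac r2\|c\| .$$
So the polytope contains the ball of radius $r/2=4\sqrt\rho$ around the origin. The origin is the minimizer, $h_0=2r^2$, and $W=4\sqrt\rho$ is admissible by Lemma 1.

**Separation.** Projecting onto $E^\perp$ gives the following lower bounds on distances:

- $3/8$ between a hidden point and a revealed point;
- $1/8$ between distinct hidden points with the same $q$;
- $1/2-1/4$ between hidden points with different $q$.

Along $z_t$, the atom $s_t$ differs from every earlier revealed atom by $\beta_t$. Thus $\sigma^2\ge\min\{1/64,\min_t\beta_t^2\}$. With (10) and (11), this gives both claims on $\sigma^2/D^2$.

**Error.** We maintain a vector $w$, in the span of $e$ and the $z_k$ chosen so far, with $\langle w,a\rangle=1$ for every revealed atom $a$. Initially $w=e/(2r)$. When $s_t$ is created, replace $w$ by
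$$w+\xi z_t,\qquad\xi=\frac{\delta\,(1+r\langle w,u_t\rangle)}{\beta_t}.$$
Inner products with earlier atoms are unchanged. Since $\langle w,y_t\rangle=1$, the inner product with $s_t$ becomes $(1-\delta)-\delta r\langle w,u_t\rangle+\xi\beta_t=1$.

The norm of $w$ never decreases, so $1\le2r\|w\|$ and $|\xi|\le3\delta r\|w\|/\beta_t$. Each call therefore multiplies $\|w\|^2$ by at most $1+9\delta^2r^2/\beta_t^2$. By (10) this factor is at most $1+12\delta r^2$. In case (b), by (11), it is at most $1+12\delta^2r^2$.

The output satisfies $\langle w,\hat x\rangle=1$, so $h(\hat x)\ge1/(2\|w\|^2)$. This last quantity was initially $h_0$. As $12r^2=768\rho$, both (a) and (b) follow. ∎

### F.2 Proof of Theorem 6

**The instance.** Let $e_0=0$ and let $e_1,\dots,e_n$ be the standard basis. Put $m=\lfloor1/(4\delta)\rfloor\ge1$ and
$$\Gamma=\Big\{\frac13+\frac{k}{3m}:0\le k\le m\Big\}\cup\{1\}.$$
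Consecutive elements of $\Gamma$ differ by at least $4\delta/3$. Define
$$\mathcal A=\{(1-\zeta)e_i+\zeta e_j:\ 0\le i,j\le n,\ \zeta\in\Gamma\}.$$
Let $x_0=0$ and $f(x)=\frac12\|x-x^\star\|^2$, where $x^\star=(1/n,\dots,1/n)$. The domain is a simplex of diameter $\sqrt2$, and $h_0=1/(2n)$.

Consider a proper face $F=\operatorname{conv}\{e_i:i\in I\}$. The sum of the barycentric coordinates outside $I$ is an affine function whose gradient has norm at most $\sqrt n$. It vanishes on $F$ and is at least $1/3$ on $\mathcal A\setminus F$. By (4), $\operatorname{PWidth}(\mathcal A)\ge1/(3\sqrt n)$, so $\rho\ge1/(72n)$.

**The oracle.** Maintain levels $\zeta_j\in\Gamma$, initially $\zeta_0=1$ and $\zeta_j=1/3$ for $j\ge1$. Call $j$ *unlocked* if $\zeta_j=1$, and *locked* otherwise. Call an atom $(1-\zeta)e_i+\zeta e_j$ *released* if $i$ is unlocked and $\zeta\le\zeta_j$. The point $x_0$ is released, and every answer will be. So all anchors lie in the convex hull of the released atoms.

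Given $(c,y)$, let $i$ minimize $\langle c,e_i\rangle$ among unlocked indices. Put
$$b(x)=\langle c,e_i-x\rangle,\qquad b_j=b(e_j),\qquad B=\max_jb_j .$$
If $B=0$, answer $e_i$, which is exact.

Otherwise let $j$ maximize $\zeta_jb_j$, and call this maximum $P$. Then $P\ge B/3>0$. Unlocked indices $l$ have $b_l\le0$, so $j$ is locked and $P\le\frac23b_j$. For the same reason every released atom $a$ has $b(a)\le P$, and hence $b(y)\le P$.

Raise $\zeta_j$ to the next element $\zeta_j'$ of $\Gamma$ and answer $s=(1-\zeta_j')e_i+\zeta_j'e_j$. Then
$$b(s)-P\ge\tfrac43\delta b_j\ge2\delta P\ge\delta(B-P).$$
Adding $P-b(y)\ge\delta(P-b(y))$ gives $b(s)-b(y)\ge\delta(B-b(y))$, which is (1).

**Error.** Unlocking an index takes $m+1\ge1/(4\delta)$ calls. After at most $n/(24\delta)$ calls, the set $U$ of locked indices therefore has $|U|\ge5n/6$. Every released atom has total mass at most $2/3$ on $U$, and so does the output $\hat x$. The point $x^\star$ has mass at least $5/6$ on $U$. By Cauchy–Schwarz, $\|\hat x-x^\star\|^2\ge1/(36n)$, that is, $h(\hat x)\ge h_0/36$. ∎

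### F.3 Matching Pursuit

Let $0<\delta<1$ and let $\mathcal A$ be the unit sphere of $\mathbb R^{2T+1}$. Take $f(x)=\frac12\|x-e\|^2$ with $\|e\|=1$, and start from the origin. To the normalized cost $u_t$, answer
$$s_t=-\delta u_t+\sqrt{1-\delta^2}\,z_t,$$
with $z_t$ chosen as in F.1. This satisfies (1) with anchor $0$.

Start from $w=e$, and after each call add $\delta\langle w,u_t\rangle z_t/\sqrt{1-\delta^2}$ to $w$. Then $w$ stays orthogonal to all answers, $\langle w,e\rangle=1$, and each call multiplies $\|w\|^2$ by at most $1/(1-\delta^2)$. Every $x$ in the span of the first $T$ answers therefore has
$$f(x)\ge\frac{1}{2\|w\|^2}\ge(1-\delta^2)^Tf(0).\qquad∎$$
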